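# A one-comparison proof of the sharp oracle inequality for weakly decomposable penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van de Geer proved a sharp oracle inequality for least squares penalized by a weakly decomposable norm. Her proof and its later, shorter variants first establish a first-order optimality inequality for the estimator. We show that this step can be omitted. The full theorem follows from comparing the objective at the estimator with its value at one explicit point. The proof uses no derivative, subgradient, limit or auxiliary lemma. It also applies to approximate minimizers, with the best possible dependence on the optimization error.

## 1. The theorem

Let $Y=X\beta^0+\epsilon$ with $X\in\mathbb R^{n\times p}$. Write $\langle x,y\rangle_n=x^Ty/n$ and $\|x\|_n^2=\langle x,x\rangle_n$. Let $\Omega$ be a norm on $\mathbb R^p$, and put
$$F(\gamma)=\|Y-X\gamma\|_n^2+2\lambda\Omega(\gamma).$$

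For $S\subset\{1,\dots,p\}$, let $\gamma_S$ be $\gamma$ with the coordinates outside $S$ set to zero. The set $S$ is *allowed* if there is a norm $\Omega^{S^c}$ on the vectors supported in $S^c$ such that
$$\Omega(\gamma)\ge\Omega(\gamma_S)+\Omega^{S^c}(\gamma_{S^c})\qquad\text{for all }\gamma\in\mathbb R^p.\tag{1}$$
This property is called *weak decomposability*. For $L>0$, the *effective sparsity* $\Gamma_\Omega^2(L,S)$ is defined by
$$\frac1{\Gamma_\Omega(L,S)}=\min\Big\{\|Xg_S-Xg_{S^c}\|_n:\ \Omega(g_S)=1,\ \Omega^{S^c}(g_{S^c})\le L\Big\}.\tag{2}$$
We use the conventions $1/0=\infty$, $1/\infty=0$ and $\min\emptyset=\infty$. With stars denoting dual norms, the noise levels are
$$\lambda^S=\Omega_*\big((X^T\epsilon)_S/n\big),\qquad \lambda^{S^c}=\Omega^{S^c}_*\big((X^T\epsilon)_{S^c}/n\big).$$

**Theorem 1** (van de Geer [11, Theorem 4.1]). *Let $S$ be allowed and let $\beta$ be supported in $S$. Suppose that $\lambda>\lambda^{S^c}$ and $0\le\delta<1$. Put*
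$$a=\lambda+\lambda^S,\qquad b=\lambda-\lambda^{S^c},\qquad L=\frac{(1+\delta)a}{(1-\delta)b},\qquad \Gamma=\Gamma_\Omega(L,S),\qquad c=(1+\delta)a\Gamma.$$
*Then every minimizer $\hat\beta$ of $F$ satisfies*
$$\|X(\hat\beta-\beta^0)\|_n^2+2\delta a\,\Omega(\hat\beta_S-\beta)+2\delta b\,\Omega^{S^c}(\hat\beta_{S^c})\ \le\ \|X(\beta-\beta^0)\|_n^2+c^2.\tag{3}$$

The statement in [11] has $\delta$ in place of $2\delta$ on the left, so (3) implies it. The factor $2$ is not new: it also comes out of van de Geer's method (compare [12]).

## 2. Previous proofs and what is new

### Previous proofs

Sparsity oracle inequalities of this kind, with leading constant one, go back to Koltchinskii, Lounici and Tsybakov [8]. The proofs known to me pass through first-order optimality, usually in the form
$$\langle Y-X\hat\beta,\,X(\beta-\hat\beta)\rangle_n\le\lambda\Omega(\beta)-\lambda\Omega(\hat\beta),$$
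or equivalently
$$F(\hat\beta)+\|X(\hat\beta-\beta)\|_n^2\le F(\beta).\tag{4}$$

Van de Geer obtains the first form as a limit of difference quotients [11, Lemma 8.1]. She then distinguishes two cases and applies a lemma on the cone condition. The same step, named the *two point inequality*, underlies the later treatments [12, 7].

The shortest route I know starts from (4). Sun and Zhang [9] use it for the Lasso, deriving it from the Karush–Kuhn–Tucker conditions. Bellec, Lecué and Tsybakov state it for any convex penalty [1, Lemma A.2], and in [2, Proposition 3.2] they prove it by the Moreau–Rockafellar theorem. Given (4), one bounds the noise and penalty terms, treats errors inside and outside a cone separately, and completes a square. A compact version for the Lasso is in [3, Section 4], and it adapts directly to Theorem 1.

### What is new

We do not prove or use (4). If (3) fails, its two sides would be equal with some larger remainder $r^2>c^2$ in place of $c^2$. We compare $\hat\beta$ with the single point
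$$\tilde\beta=\beta+\frac cr\,(\hat\beta-\beta).$$
The inequality $F(\hat\beta)\le F(\tilde\beta)$ then contradicts definition (2).

| | Original proof [11] | Route through (4) [9, 1, 2, 3] | Section 3 |
|---|---|---|---|
| Use of minimality | limit of difference quotients | subdifferential calculus, or the same limit | $F(\hat\beta)\le F(\tilde\beta)$ |
| Auxiliary lemmas | two | one | none |
| Case distinction | size of an inner product | inside or outside the cone | none |

The earlier proofs are already short, and our bounds on the noise and penalty terms are the usual ones. The main saving is that the optimality lemma, their only non-algebraic step, disappears together with its proof. The choice of $\tilde\beta$ takes its place.

Since the argument does not need (4), it also covers approximate minimizers, for which (4) can fail. This gives Theorem 2, which I have not seen stated elsewhere.

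### Ideas taken from elsewhere

Comparing a minimizer with a convex combination is classical. It is the first step in [11, Lemma 8.1], before the limit is taken. Error-dependent weights are used for localization in [4, Chapter 6]. Dai, Rigollet and Zhang [5] keep an interpolation parameter free in their analysis of approximate $Q$-aggregation. The expression $u-v/L$ below appears in the compatibility factor of [6]. The contribution here is the weight $c/r$, for which one comparison gives the exact constants.

## 3. Proof of Theorem 1

There is nothing to prove if $\Gamma=\infty$, so let $\Gamma<\infty$. Put
$$h=\hat\beta-\beta,\qquad s=\|Xh\|_n,\qquad u=\Omega(h_S),\qquad v=\Omega^{S^c}(h_{S^c}).$$
Since $\beta$ is supported in $S$, we have $h_S=\hat\beta_S-\beta$ and $h_{S^c}=\hat\beta_{S^c}$. The excess prediction error is
$$E=\|X(\hat\beta-\beta^0)\|_n^2-\|X(\beta-\beta^0)\|_n^2=2\langle X(\beta-\beta^0),Xh\rangle_n+s^2 .$$

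Suppose that (3) fails. Then $E+2\delta(au+bv)=r^2$ for some $r>c$. Let
$$t=c/r\in[0,1),\qquad \tilde\beta=\beta+th=(1-t)\beta+t\hat\beta .$$

Expand the squares and use the dual norm bound $\langle\epsilon,Xh\rangle_n\le\lambda^Su+\lambda^{S^c}v$. This gives
$$
\begin{aligned}
\|Y-X\hat\beta\|_n^2-\|Y-X\tilde\beta\|_n^2
&=(1-t)\big[\,2\langle X\beta-Y,Xh\rangle_n+(1+t)s^2\,\big]\\
&\ge(1-t)\big[\,E+ts^2-2\lambda^Su-2\lambda^{S^c}v\,\big].
\end{aligned}
$$
By (1) and the triangle inequality, $\Omega(\hat\beta)\ge\Omega(\hat\beta_S)+v\ge\Omega(\beta)-u+v$. Since $\Omega$ is convex,
$$\Omega(\hat\beta)-\Omega(\tilde\beta)\ge(1-t)\big[\Omega(\hat\beta)-\Omega(\beta)\big]\ge(1-t)(v-u).$$
Add $2\lambda$ times this inequality to the previous display. Substituting $E=r^2-2\delta(au+bv)$ and $(1-\delta)b=(1+\delta)a/L$, we obtain
$$F(\hat\beta)-F(\tilde\beta)\ \ge\ (1-t)\Big[\,r^2+ts^2-2(1+\delta)a\,(u-v/L)\Big].\tag{5}$$

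The left side is at most $0$. Hence
$$2(1+\delta)a\,(u-v/L)\ \ge\ r^2+ts^2\ >\ t(r^2+s^2)\ \ge\ 2trs\ =\ 2cs,\tag{6}$$
that is,
$$u>v/L+\Gamma s .$$
In particular $u>0$ and $v<Lu$, so $g=(h_S-h_{S^c})/u$ satisfies the constraints in (2). Therefore $1/\Gamma\le s/u$, which contradicts $u>\Gamma s$. ∎

The proof is complete. The remaining sections are not needed for it.

## 4. Approximate minimizers

**Theorem 2.** *In the setting of Theorem 1, let $\eta\ge0$ and let $\hat\beta$ be any vector with $F(\hat\beta)\le\min F+\eta$. Then (3) holds with $c^2$ replaced by $(c+\sqrt\eta)^2$.*

*Proof.* Suppose not. In the notation of Section 3, we then have $r>c+\sqrt\eta$. The derivation of (5) did not use minimality, so (5) still holds. Its left side is at most $\eta$, and $\eta<(r-c)^2=(1-t)^2r^2$. Dividing by $1-t$ gives
$$2(1+\delta)a\,(u-v/L)>r^2+ts^2-(1-t)r^2=t(r^2+s^2).$$
This is the strict inequality in (6), and the same contradiction follows. ∎

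The leading constant remains one, and the cost $2c\sqrt\eta+\eta$ of inexact optimization does not involve the approximation error. For bounds of a different kind on approximate Lasso solutions, see [10].

### An equality case, and why the weight is $c/r$

Fix any $\lambda>0$, $\delta\in[0,1)$ and $\eta\ge0$. Take $n=p=1$, $X=1$, $\Omega=|\cdot|$, $S=\{1\}$ and $\epsilon=0$. Then $a=b=\lambda$, $\Gamma=1$ and $c=(1+\delta)\lambda$. Let
$$\beta^0=2c+\sqrt\eta,\qquad \beta=\beta^0+\delta\lambda .$$
The minimizer of $F$ is the soft-thresholded value $\beta^0-\lambda=\beta-c$. For a candidate $\hat\beta=\beta-x$ with $0\le x\le\beta$, direct computation gives
$$F(\hat\beta)-\min F=(x-c)^2,$$
$$E+2\delta(au+bv)=(\delta\lambda-x)^2-(\delta\lambda)^2+2\delta\lambda x=x^2 .$$
This has four consequences.

1. **The constants are attained.** The choice $x=c+\sqrt\eta$ gives equality in Theorem 2, for every $\lambda$, $\delta$ and $\eta$.

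2. **The weight $c/r$ is the natural one.** If $x>c$, then $r=x$, and $\tilde\beta=\beta-c$ is exactly the minimizer of $F$.

3. **No fixed weight suffices.** Fix $t_0\in[0,1)$ and let $x=2c/(1+t_0)$. Then $F(\hat\beta)=F(\beta+t_0h)$. So that comparison alone cannot give a remainder below $4c^2/(1+t_0)^2$, which exceeds $c^2$. In particular, the classical basic inequality $F(\hat\beta)\le F(\beta)$ loses at least a factor $4$.

4. **The argument works where (4) is false.** For $x=c+\sqrt\eta$ with $\eta>0$,
$$F(\beta)-F(\hat\beta)-\|Xh\|_n^2=-2\sqrt\eta\,(c+\sqrt\eta)<0 .$$
Thus (4) fails, while the proof of Theorem 2 gives the exact bound.

## 5. Oracles not supported in $S$

Later versions of Theorem 1 allow an arbitrary $\beta$ and weight the estimation error differently [12, 7]. The same proof handles both changes.

Let $\beta\in\mathbb R^p$ be arbitrary, and define $h,s,u,v,E$ as in Section 3. Choose weights $\rho\ge0$ and $0\le\rho'<b$, and now put
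$$L=\frac{a+\rho}{b-\rho'},\qquad c=(a+\rho)\,\Gamma_\Omega(L,S).$$
Then $F(\hat\beta)\le\min F+\eta$ implies
$$E+2\rho u+2\rho' v-4\lambda\Omega(\beta_{S^c})\le(c+\sqrt\eta)^2 .\tag{7}$$

To see this, apply (1) to $\beta_{S^c}$ to get $\Omega^{S^c}(\beta_{S^c})\le\Omega(\beta_{S^c})$. By (1) and the triangle inequality,
$$\Omega(\hat\beta)\ge\Omega(\beta_S)-u+v-\Omega^{S^c}(\beta_{S^c})\ge\Omega(\beta)-u+v-2\Omega(\beta_{S^c}).$$
If (7) fails, write its left side as $r^2$ with $r>c+\sqrt\eta$, and put $t=c/r$. The computation of Section 3 gives (5) with $a+\rho$ in place of $(1+\delta)a$. The contradiction then follows as in Theorem 2.

Finally, $\beta^0$ enters the proofs only through $X\beta^0$. All the bounds therefore hold for $Y=f+\epsilon$, with an arbitrary $f\in\mathbb R^n$ in place of $X\beta^0$.
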